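\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Approximate log-concavity and limit laws]
{Approximate log-concavity and limit laws
for polynomials in log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the distribution of a function with a small Hessian under
a log-concave measure is close in total variation to a log-concave
distribution. The bound is dimension free and optimal up to a logarithmic
factor. For polynomials with a small Hessian, we also estimate the total
variation distance by the first power of the $L^2$-distance, up to an
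exponentially small error. Finally, we describe all limit laws of
polynomial mappings of fixed degree and bounded Sobolev norm
in log-concave random vectors.
\end{abstract}

\maketitle

\noindent
Keywords: logarithmically concave measure, distribution of a polynomial,
total variation distance, second order Poincar\'e inequality, limit theorem

\noindent
AMS Subject Classification: 60E05, 60E15, 60F05, 52A40, 28C20

\section{Introduction}

Pr\'ekopa \cite{Pre} (see also \cite{Bor}) proved the following theorem,
which identifies the distributions of polynomials of degree one
in log-concave random vectors.

{\bf Theorem A.}
{\it If $\mu$ is a log-concave measure on $\R^n$ and $f$ is an affine
function, then the distribution $\mu\circ f^{-1}$ is log-concave.}

Here a Borel probability measure is log-concave if
$\mu(tA+(1-t)B)\ge\mu(A)^t\mu(B)^{1-t}$ for compact sets $A,B$ and
$t\in(0,1)$. Theorem A fails already for the square of a normal random
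variable. In higher degrees one has only weaker properties, such as small
ball estimates \cite{CW} and fractional smoothness of densities
\cite{Kos}, \cite{KZ}. A typical result is the following extension of the
Davydov--Martynova inequality \cite{DavM}, due to Kosov \cite{KosTV}.
We write $\sigma_g^2$ for the variance of $g$.

{\bf Theorem B.}
{\it For every log-concave measure $\mu$ on $\R^n$ and all polynomials
$f,g$ of degree $d\ge2$,
$$
\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}
\le C(d)\bigl(\|f-g\|_2/\sigma_g\bigr)^{1/d}.
$$}

Such estimates reflect the worst case, the polynomial $x_1^d$.
They do not tell us what the distribution of a polynomial in many variables
looks like. For the standard Gaussian measure $\gamma$ this question is
answered by two theorems. The first is Chatterjee's second order Poincar\'e
inequality \cite{Chat} (see \cite{NPR} for its connection with the fourth
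moment theorem). In it, $\|\nabla^2F\|$ is the operator norm of the Hessian.

{\bf Theorem C.}
{\it For every non-constant $F\in C^2(\R^n)\cap L^4(\gamma)$ there is a
normal law $\nu$ with
$$
\|\gamma\circ F^{-1}-\nu\|_{\rm TV}\le C\sigma_F^{-2}
\Bigl(\int|\nabla F|^4d\gamma\Bigr)^{1/4}
\Bigl(\int\|\nabla^2F\|^4d\gamma\Bigr)^{1/4}.
$$}

The second was proved by Herry, Malicet and Poly \cite{HMP},
in answer to a question of Bogachev.

{\bf Theorem D.}
{\it Every weak limit of distributions of Gaussian polynomials of degree
at most $d$ is the distribution of a polynomial of degree at most $d$ in
countably many independent Gaussian variables.}

The proofs of these theorems rely on Gaussian integration by parts and on
independence. A general log-concave measure offers neither, and normal
approximation fails for it even in degree one. In this paper we show that
both theorems have counterparts for log-concave measures, with log-concave
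laws in place of normal ones.

Let $\kappa_\mu$ be the least constant in the Poincar\'e inequality
$\sigma_\varphi\le\kappa_\mu\|\nabla\varphi\|_2$,
$\varphi\in C_0^\infty(\R^n)$, and set
$$
\delta_f:=\frac{\kappa_\mu^2}{\sigma_f}\int\|\nabla^2f\|\,d\mu .
$$
By the recent solution of the Kannan--Lov\'asz--Simonovits conjecture
\cite{BKL}, \cite{BK}, the number $\kappa_\mu$ is bounded by an absolute
constant for all isotropic log-concave measures. Thus $\kappa_\mu$ can be
dropped from all our statements in the isotropic case.
The proofs below do not use this fact.

Our main result is a nonlinear version of Theorem A.
For every log-concave measure $\mu$ and every polynomial $f$ of degree
$d\ge2$ with $0<\delta_f\le1/2$, there is a log-concave measure $\nu$
on the line such that
\begin{equation}\label{main1}
\|\mu\circ f^{-1}-\nu\|_{\rm TV}\le C(d)\,\delta_f\ln^{d+3}(1/\delta_f).
\end{equation}
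Up to the logarithm, this is the rate which Theorem C gives for Gaussian
polynomials, and the power of $\delta_f$ is optimal. We deduce
\eqref{main1} from Theorem \ref{t-main}, which applies to arbitrary
$C^2$ functions and makes no assumption on the gradient.

The same parameter controls the exponent in Theorem B.
In Theorem \ref{t-lip} we prove that
\begin{equation}\label{main2}
\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}\le
C(d)\Bigl(\frac{\|f-g\|_2}{\sigma_g}
+\exp\bigl(-c(d)\,\delta_g^{-1/(2d)}\bigr)\Bigr).
\end{equation}

Finally, we drop the smallness of the Hessian and obtain the counterpart
of Theorem~D. Let $\mu_n$ be log-concave measures in arbitrary dimensions
with $\kappa_{\mu_n}\le1$. Let $f_n$ be $\R^k$-valued polynomials of degree
at most $d$ that are bounded in $L^2(\mu_n)$ together with all their
derivatives. Then every limit of the laws $\mu_n\circ f_n^{-1}$ is the law
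of a polynomial of degree at most $d$ in a single log-concave random vector
in $\R^\infty$. Theorem \ref{t-limit} describes the set of limits exactly.
For isotropic product measures the bound on the derivatives follows from
the bound on $\|f_n\|_2$. In general it is an additional assumption, and we
do not know whether it can be removed.

Our main tool is Klartag's needle decomposition \cite{Kl}. The idea of
bounding the lengths of needles by concentration of the guiding function
also comes from that work. To get \eqref{main1} we combine two kinds of
decompositions. Long needles show that nearby level sets of $f$ can be
cheaply transported to each other. It follows that the needles balancing
two such level sets cross the layer between them quickly, so that $f$ is
very nearly affine along the crossing. The qualitative Theorem \ref{t-vec}
is akin to the stability of curvature bounds under concentration \cite{FS}.
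The decomposition of a polynomial into pieces with small Hessians follows
an idea used for Gaussian measures in \cite{Kane}, \cite{DS}, \cite{HMP},
and \cite{Jones}.

\section{Preliminaries}

We write $|T|$ for the Euclidean (Hilbert--Schmidt) norm of a vector or a
tensor, and $\|T\|$ for the supremum of $T(e_1,\ldots,e_j)$ over unit
vectors $e_i$. For matrices $\|T\|$ is the operator norm. The norm of
$L^p(\mu)$ is $\|\cdot\|_p$. The total variation distance between two
measures with densities is the $L^1$-distance between the densities, and
$V(q)$ is the total variation of a function $q$ on the line. The letters
$c,C$ stand for positive absolute constants and $c(d),C(d)$ for positive
constants depending on $d$ alone. They may change from line to line.

The Poincar\'e inequality extends by approximation to polynomials and, for
absolutely continuous $\mu$, to Lipschitz functions. In Section 3 and in
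Theorem \ref{t-vec} we may and do assume that $\mu$ is absolutely
continuous and the dimension is at least two. Indeed, once $\kappa_\mu\le1$,
we can pass to the affine hull of the support and multiply the measure by
the uniform distribution on the unit square. This preserves the bound
$\kappa_\mu\le1$ and does not increase the norms of Hessians.

We need four known results. The first consists of two inequalities
of Carbery and Wright.

\begin{theorem}[{\cite[Theorems 7 and 8]{CW}}]\label{t-CW}
Let $\mu$ be log-concave, let $P$ be a polynomial of degree at most $d$
with values in a finite-dimensional normed space, and let $N(x)$ be the
norm of $P(x)$. Then, for $p\ge1$ and $t>0$,
$$
\|N\|_p\le(Cp)^d\|N\|_1,\qquad \|N\|_2^{1/d}\mu(N\le t)\le Cd\,t^{1/d}.
$$
\end{theorem}

The second is exponential concentration.

\begin{theorem}[{\cite[Proposition 4.1]{BL}}]\label{t-conc}
If $\kappa_\mu\le1$ and $u$ is a $1$-Lipschitz function with zero mean,
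then $\int e^u\,d\mu\le3$. In particular, $\mu(|u|>t)\le6e^{-t}$.
\end{theorem}

The third collects standard properties of one-dimensional densities.

\begin{theorem}[see \cite{Bob}, \cite{LV}]\label{t-1d}
Let $\rho$ be a log-concave probability density on $\R$ with distribution
function $\Phi$. Then $\rho\circ\Phi^{-1}$ is concave on $(0,1)$, whence
$$
\rho(\Phi^{-1}(s))\ge\min\{s,1-s\}\sup\rho .
$$
If the mean is $0$ and the variance is $1$, then
$cI_{[-c,c]}(t)\le\rho(t)\le Ce^{-c|t|}$.
\end{theorem}

The fourth is the localization theorem with a guiding function.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Kl}}]\label{t-needle}
Let $\mu$ be an absolutely continuous log-concave measure on $\R^n$,
$n\ge2$, and let $w$ be a bounded Borel function with $\int w\,d\mu=0$.
There exist a $1$-Lipschitz function $u$ with $\int u\,d\mu=0$, a
probability space $(\Omega,\mathbb P)$, and log-concave measures
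$\mu_\omega$ (needles) such that $\mu=\int\mu_\omega\,\mathbb P(d\omega)$
and, for almost all $\omega$,

{\rm(i)} $\mu_\omega$ is either a Dirac measure or has a log-concave
density on an interval of a line, on which $u$ is an isometry;

{\rm(ii)} $\int w\,d\mu_\omega=0$.
\end{theorem}

To get this form, one applies the cited theorems to Lebesgue measure and
the function $w\,d\mu/dx$, multiplies the needles by $d\mu/dx$, and
normalizes them. We also need the following supplement:
for every bounded nondecreasing function $\psi$,
\begin{equation}\label{orient}
\int\psi(u)\,w\,d\mu_\omega\ge0\quad\text{for almost all }\omega .
\end{equation}
To see this, recall from \cite{Kl} that $u$ maximizes $\int uw\,d\mu$ among
$1$-Lipschitz functions. The intervals in (i) are the classes of the
equivalence relation $|u(x)-u(y)|=|x-y|$ on a set outside which $w=0$
$\mu$-almost everywhere. Let $\pi$ be an optimal plan between $w_+\mu$ and
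$w_-\mu$ for the cost $|x-y|$. By Kantorovich duality, $u(x)-u(y)=|x-y|$
for $\pi$-almost all $(x,y)$, so $x$ and $y$ lie in the same interval.
Hence, for every measurable union $U$ of these intervals,
$$
\int_U\psi(u)\,w\,d\mu=\int_{U\times U}\bigl(\psi(u(x))-\psi(u(y))\bigr)\,d\pi\ge0,
$$
which gives \eqref{orient}. Below, $\E$ denotes integration with respect
to $\mathbb P$, and primes denote derivatives along a needle.

\section{Total variation distance estimates}

We first show that most needles are short and see only a small Hessian.
Let $\kappa_\mu\le1$, let $H\ge0$ be a continuous function, and suppose that
\begin{equation}\label{param}
0<\tau\le\tfrac1{100},\qquad L=2\ln(1/\tau),\qquad \eps\ge4\tau,\qquad
\int(H-\eps)_+\,d\mu\le\tau^3 .
\end{equation}
Take any decomposition from Theorem \ref{t-needle}. The {\it core}
$J_\omega$ of a needle is the closed interval between its quantiles of
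orders $\tau$ and $1-\tau$. For a Dirac measure it is a point.
We call $\omega$ {\it good} if
$$
\mu_\omega(|u|>L)<\tau\quad\text{and}\quad\int(H-\eps)_+\,d\mu_\omega\le\tau^2 .
$$

\begin{lemma}\label{l-good}
The probability that $\omega$ is not good is at most $7\tau$. Hence the
cores of good needles carry all of $\mu$ except for a mass of at most
$9\tau$. If a good needle has density $\rho$ and core $J$,
and $M=\sup\rho$, then
$$
J\subset\{|u|\le L\},\qquad |J|\le2L,\qquad M|J|\le L,
$$
and for every interval $I\subset J$,
\begin{equation}\label{osc}
\int_IH\,dx\le\eps|I|+4L\tau\le3\eps L .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{t-conc} and Markov's inequality, the two conditions fail
with probabilities at most $6e^{-L}/\tau=6\tau$ and $\tau$. Since $u$ is an
arc length parameter, the first condition gives $J\subset\{|u|\le L\}$ and
$|J|\le2L$. By Theorem \ref{t-1d},
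$$
M|J|=\int_\tau^{1-\tau}\frac{M\,ds}{\rho(\Phi^{-1}(s))}\le2\ln\frac1{2\tau}\le L .
$$
Also $M|J|\ge1/2$, so $\rho\ge\tau M\ge\tau/(2|J|)$ on $J$. Therefore
$\int_J(H-\eps)_+\,dx\le2|J|\tau\le4L\tau$, which yields \eqref{osc}.
\end{proof}

The next elementary bound will be used twice.

\begin{lemma}\label{l-var}
Let $\rho\le M$ be a log-concave function on a compact interval $J$.
Let $r\in C^1(J)$ and $G\in C^2(J)$, where $|G'|\ge\beta>0$ and
$\int_J|G''|\,dx\le\beta$. Then
$$
V\Bigl(I_J\frac{r\rho}{G'}\Bigr)\le
\frac M\beta\Bigl(3\max_J|r|+\int_J|r'|\,dx\Bigr).
$$
\end{lemma}

\begin{proof}
By unimodality $V(I_J\rho)\le2M$. So the left-hand side is at most
$2M\max_J|r/G'|+M\int_J|(r/G')'|\,dx$, and
$|(r/G')'|\le\beta^{-1}|r'|+\beta^{-2}|rG''|$.
\end{proof}

We now fix the setting of the main theorem. Let $\kappa_\mu\le1$, and let
$F\in C^2(\R^n)$ be normalized so that $\pm1$ are its quartiles, that is,
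\begin{equation}\label{quart}
\mu(F\le-1)\ge\tfrac14,\qquad\mu(F\ge1)\ge\tfrac14,\qquad\mu(|F|\le1)\ge\tfrac12 .
\end{equation}
Let $H=\|\nabla^2F\|$, so that $|F''|\le H$ along every line, and assume that
\begin{equation}\label{hess}
\int\bigl(\|\nabla^2F\|-\eps\bigr)_+\,d\mu\le\eps^{12}.
\end{equation}
In the next two lemmas $\eps$ is smaller than a suitable absolute constant.
Set
$$
\tau=\eps^4,\qquad L=8\ln(1/\eps),\qquad h=12\eps L^2 .
$$
Then \eqref{param} holds, $h\le1/2$, and $L\ge10$.

For $j\in\mathbb Z$ let $\Delta_j=[jh,(j+1)h)$. Let $\mu^j$ be the
restriction of $\mu$ to $\{F\in\Delta_j\}$ and $p_j$ its mass. Let $\nu_h$
be the measure on the line with density $p_j/h$ on $\Delta_j$.
For a signed measure $\eta$ on $\R^n$ put
$$
\|\eta\|_*=\sup\Bigl\{\int\varphi\,d\eta\colon\ |\varphi|\le L,\
\varphi\text{ is $1$-Lipschitz}\Bigr\},
\qquad m_j=\|\mu^{j+1}-\mu^j\|_* .
$$
The first lemma says that the layers $\mu^j$ change slowly with $j$.

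\begin{lemma}\label{l-reg}
One has
$$
\mu(|F|>7L)\le9\tau,\qquad
\|\mu\circ F^{-1}-\nu_h\|_{\rm TV}\le CLh,\qquad
\sum_jm_j\le CL^2h .
$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{t-needle} to $w=I_{\{|F|\le1\}}-\mu(|F|\le1)$. On a good
needle, the set $J\cap\{|F|\le1\}$ has measure at least $1/2-2\tau\ge1/3$.
If $J$ is a point, then $|F|\le1$ on it. Otherwise this set has diameter at
least $1/(3M)$, so $|F'|\le6M$ somewhere in $J$. By Lemma \ref{l-good},
on $J$ we have
$$
|F|\le1+|J|(6M+3\eps L)\le1+6L+6\eps L^2\le7L .
$$
This proves the first bound.

Next take $w=I_{\{F\le-1\}}-\mu(F\le-1)$. Consider a good needle whose core
$J$ meets $\{F\ge-1/2\}$. The core also meets $\{F\le-1\}$, since this set
has measure at least $1/4$. Hence $|F'|\ge1/(2|J|)$ somewhere in $J$. Since
$$
\int_J|F''|\,dx\le3\eps L\le\frac1{8L}\le\frac1{4|J|},
$$
we have $|F'|\ge1/(4|J|)$ on all of $J$. Thus the inverse $x(y)$ of $F|_J$
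is $8L$-Lipschitz. We extend it continuously by constants outside $F(J)$.
The image of $\mu_\omega|_J$ under $F$ has density $q(y)=(\rho/|F'|)(x(y))$
on $F(J)$ and $q=0$ elsewhere. By Lemma \ref{l-var},
$V(q)\le12M|J|\le12L$.

Replacing $q$ by its averages over the intervals $\Delta_j$ therefore
changes it by at most $12Lh$ in $L^1$. Moreover, for any $1$-Lipschitz
functions $\varphi_j$ with $|\varphi_j|\le L$,
\begin{multline*}
\sum_j\int_{\Delta_j}\bigl|\varphi_j(x(y+h))q(y+h)-\varphi_j(x(y))q(y)\bigr|\,dy\\
\le LhV(q)+8Lh\le13L^2h .
\end{multline*}
For $j\ge-1$ we have $\Delta_j\subset[-1/2,\infty)$, so the remaining good
cores do not contribute to $\mu^j$. We integrate in $\omega$ and account
for the mass $9\tau$ not carried by good cores. This gives
$\sum_{j\ge-1}m_j\le13L^2h+18L\tau$, and shows that the variation of
$\mu\circ F^{-1}-\nu_h$ on $[0,\infty)$ is at most $12Lh+18\tau$.

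The same argument with $w=I_{\{F\ge1\}}-\mu(F\ge1)$ covers the indices
$j\le-2$ and the half-line $(-\infty,0)$. It remains to note that
$\tau\le h$.
\end{proof}

Call an index $j$ {\it heavy} if $p_j\ge\eps^2$. The following approximate
log-concavity of the sequence $(p_j)$ is the key step.

\begin{lemma}\label{l-three}
Let $i<j<k$, where $i$ and $k$ are heavy, and let $\lambda=(j-i)/(k-i)$. Then
$$
p_i^{1-\lambda}p_k^\lambda\le p_j+\frac4{k-i}\sum_{l=i}^{k-1}m_l+5L\eps^2 .
$$
\end{lemma}

\begin{proof}
Put $A=\{F\in\Delta_i\}$, $B=\{F\in\Delta_k\}$, $D=(k-i)h$, and
$Q=p_i^{1-\lambda}p_k^\lambda$. The distance between a point of $\Delta_i$
and a point of $\Delta_k$ lies between $D/2\ge h$ and $3D/2$.
Apply Theorem \ref{t-needle} to $w=I_A/p_i-I_B/p_k$. Then
$$
a_\omega:=\mu_\omega(A)/p_i=\mu_\omega(B)/p_k,\qquad
\E a_\omega=1,\qquad a_\omega\le\eps^{-2}.
$$
Let $b_\omega=(a_\omega-2\eps^2)_+$ for good $\omega$ and $b_\omega=0$
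otherwise. Since $2\tau\le2\eps^2\min\{p_i,p_k\}$, Lemma \ref{l-good} gives
\begin{equation}\label{b}
\begin{gathered}
\mu_\omega(A\cap J_\omega)\ge b_\omega p_i,\qquad
\mu_\omega(B\cap J_\omega)\ge b_\omega p_k,\\
1-9\eps^2\le\E b_\omega\le1 .
\end{gathered}
\end{equation}

We first work on a single needle with $b=b_\omega>0$. Its core $J$ meets
both $A$ and $B$, so $|F'|\ge h/(2L)=6\eps L$ somewhere in $J$.
By \eqref{osc}, $F$ is strictly monotone on $J$ and
$\max_J|F'|\le2\min_J|F'|$. In particular, $A\cap J$ and $B\cap J$ are
intervals. Let $\ell=\ell_\omega$ be the diameter of their union
(if $b_\omega=0$, put $\ell_\omega=0$).
Then $\ell\le3D/(2\min_J|F'|)$, and so
\begin{equation}\label{dist}
\operatorname{dist}(A\cap J,B\cap J)\ge\frac{D}{2\max_J|F'|}\ge\frac\ell6 .
\end{equation}

Let $\chi(y)=e^{\alpha_0+\alpha y}$ be the exponential function whose
integrals over $\Delta_i$ and $\Delta_k$ are $p_i$ and $p_k$. Its integral
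over $\Delta_j$ is $Q$, and $|\alpha|D=|\ln(p_k/p_i)|\le L$.
By \eqref{b} and a change of variables, the inequality
$$
\rho\ge b\,\chi(F)\,|F'|
$$
holds at some point $x_0\in A\cap J$ and at some point $x_1\in B\cap J$. Set
$$
v=\frac{|F(x_1)-F(x_0)|}{|x_1-x_0|}\ge\frac D{2\ell},\qquad
\theta=\frac{2\ell(\eps\ell+4L\tau)}D .
$$
By \eqref{osc}, the oscillation of $F'$ on $[x_0,x_1]$ is at most
$\theta D/(2\ell)\le\theta v$. Hence on this segment
$(1-\theta)v\le|F'|\le(1+\theta)v$, and $F$ differs from its affine
interpolant by at most $\theta D/2$. If $\theta<1$, the log-concavity
of $\rho$ now gives
$$
\rho\ge b\,\frac{1-\theta}{1+\theta}\,e^{-L\theta/2}\chi(F)|F'|
\ge b(1-L\theta)\chi(F)|F'|\quad\text{on }[x_0,x_1].
$$
Since $F([x_0,x_1])\supset\Delta_j$, we get
$\mu_\omega(F\in\Delta_j)\ge b(1-L\theta)Q$. This is trivially true for
$\theta\ge1$ as well. From $\ell\le2L$ and $D=12\eps L^2(k-i)$ we find
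$L\theta\le\ell/(3(k-i))+\eps^2$. Integration in $\omega$ yields
\begin{equation}\label{pj}
p_j\ge Q\Bigl(1-10\eps^2-\frac{\E(b_\omega\ell_\omega)}{3(k-i)}\Bigr).
\end{equation}

It remains to estimate the mean length. Let
$\tilde u=\max\{-L,\min\{u,L\}\}$ and $Z_\omega=\int\tilde uw\,d\mu_\omega$.
By \eqref{orient}, $Z_\omega\ge0$. Suppose that $b_\omega>0$. Each of the
measures $\mu_\omega|_A/p_i$ and $\mu_\omega|_B/p_k$ splits into a part of
mass $b_\omega$ carried by the core and a part of mass $2\eps^2$. On the
core, $\tilde u=u$ is an isometry. So \eqref{dist} implies
$$
Z_\omega=|Z_\omega|\ge b_\omega\ell_\omega/6-4L\eps^2 ,
$$
and this bound also holds when $b_\omega=0$. Thus
$$
\E(b_\omega\ell_\omega)\le6\int\tilde uw\,d\mu+24L\eps^2 .
$$
If $p_i\ge p_k$, then $Q\le p_i$ and
$$
\int\tilde uw\,d\mu=\frac1{p_i}\int\tilde u\,d(\mu^i-\mu^k)
-\frac{p_i-p_k}{p_ip_k}\int\tilde u\,d\mu^k
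\le\frac{2\|\mu^i-\mu^k\|_*}{p_i}\le\frac2Q\sum_{l=i}^{k-1}m_l ,
$$
where we used $L|p_i-p_k|\le\|\mu^i-\mu^k\|_*$. The case $p_k\ge p_i$ is
symmetric. Substituting these bounds into \eqref{pj} and using $Q\le1$ and
$k-i\ge2$, we obtain the assertion.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t-main}
Let $\mu$ be a log-concave measure on $\R^n$ with $\kappa_\mu\le1$.
Let $F\in C^2(\R^n)$ satisfy \eqref{quart} and \eqref{hess} with some
$\eps\in(0,1/2]$. Then there is a log-concave measure $\nu$ on $\R$ such that
$$
\|\mu\circ F^{-1}-\nu\|_{\rm TV}\le C\eps\ln^5(1/\eps).
$$
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small, since the left-hand side is at most $2$.
At most $14L/h+2\le1/\eps$ of the intervals $\Delta_j$ meet $[-7L,7L]$.
By Lemma \ref{l-reg}, these include all intervals with heavy indices, and
the indices that are not heavy have total mass at most
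$\eps+9\tau\le2\eps$.

Let $\Lambda$ be the smallest interval of integers containing all heavy
indices. Let $(\hat p_j)_{j\in\Lambda}$ be the least log-concave sequence
with $\hat p_j\ge p_j$ for heavy $j$, and put $\hat p_j=0$ outside
$\Lambda$. On $\Lambda$ we have $\hat p_j\ge\eps^2$, and hence
$\hat p_j\ge p_j$. For $j\in\Lambda$, either $\hat p_j=p_j$ or
$\hat p_j=p_i^{1-\lambda}p_k^\lambda$ with $i,k,\lambda$ as in
Lemma \ref{l-three}. In that lemma $k-i\ge1+|j-l|$ for every $l$ in the
sum. Therefore
$$
0\le\hat p_j-p_j\le4\sum_l\frac{m_l}{1+|j-l|}+5L\eps^2,\qquad j\in\Lambda .
$$
Since $\Lambda$ has at most $1/\eps$ elements, Lemma \ref{l-reg} gives
$$
\sum_{j\in\mathbb Z}|\hat p_j-p_j|\le CL\sum_lm_l+5L\eps+2\eps\le C\eps L^5 .
$$

Define $\psi((j+s)h)=h^{-1}\hat p_j^{\,1-s}\hat p_{j+1}^{\,s}$ for
$j,j+1\in\Lambda$ and $0\le s<1$, and $\psi=0$ elsewhere. This function is
log-concave, and on each $\Delta_j$ the values of $h\psi$ lie between
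$\hat p_j$ and $\hat p_{j+1}$. As $|p_{j+1}-p_j|\le m_j$, we get
\begin{multline*}
\|\psi\,dy-\nu_h\|_{\rm TV}\le\sum_j|\hat p_j-p_j|+\sum_j|\hat p_{j+1}-\hat p_j|\\
\le3\sum_j|\hat p_j-p_j|+\sum_jm_j\le C\eps L^5 .
\end{multline*}
By Lemma \ref{l-reg}, a bound of the same form holds with
$\mu\circ F^{-1}$ in place of $\nu_h$. Normalizing $\psi$ at most doubles
the error, and the theorem follows.
\end{proof}

Since $(H-\eps)_+\le\eps^{1-p}H^p$ for $p\ge1$, condition \eqref{hess}
holds with $\eps=\|H\|_p^{p/(p+11)}$. It also holds with
$\eps=\|H\|_\infty$. For polynomials we obtain \eqref{main1}.

\begin{corollary}\label{c-poly}
Let $\mu$ be a log-concave measure on $\R^n$, and let $f$ be a polynomial
of degree at most $d$, $d\ge2$, with $\sigma_f>0$. If $\delta\in(0,1/2]$
and $\delta_f\le\delta$, then there is a log-concave measure $\nu$ on $\R$
such that
$$
\|\mu\circ f^{-1}-\nu\|_{\rm TV}\le C(d)\,\delta\ln^{d+3}(1/\delta).
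$$
\end{corollary}

\begin{proof}
The number $\delta_f$ does not change under dilations of $\R^n$ and affine
changes of the values of $f$. So we may assume that $\kappa_\mu=1$ and that
$f$, whose law has no atoms, satisfies \eqref{quart}. By Theorem \ref{t-CW},
$\sigma_f\le\|f\|_2\le C(d)$, and $H=\|\nabla^2f\|$ satisfies
\begin{equation}\label{Hp}
\|H\|_p\le C_1(d)\,p^{d-2}\delta_f,\qquad p\ge1,
\end{equation}
where $C_1(d)\ge1$. Take $p=11\ln(1/\delta)$ and
$\eps=eC_1(d)p^{d-2}\delta\ge\delta$. Then
$$
\int(H-\eps)_+\,d\mu\le\eps e^{-p}=\eps\delta^{11}\le\eps^{12}.
$$
If $\eps\le1/2$, we apply Theorem \ref{t-main}.
Otherwise the assertion is trivial.
\end{proof}

The power of $\delta$ cannot be increased. Let $\mu$ be uniform on $[-1,1]$
and let $f(x)=x-\delta x^3$ with small $\delta$, so that
$\delta_f\le C\delta$. The law of $f$ is symmetric and has density
$(2-6\delta x^2)^{-1}$ at the point $f(x)$. Its mass on $[1/2,3/4]$
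therefore exceeds its mass on $[0,1/4]$ by at least $c\delta$.
A log-concave density is either nonincreasing on $(0,\infty)$ or
nondecreasing on $(-\infty,0)$. Hence
$\|\mu\circ f^{-1}-\nu\|_{\rm TV}\ge c\delta$ for every log-concave $\nu$.
We do not know whether a logarithmic factor is needed.

We turn to the improvement of Theorem B. Note that nothing is assumed
about the Hessian of $f$.

\begin{theorem}\label{t-lip}
Inequality \eqref{main2} holds for every log-concave measure $\mu$ on
$\R^n$ and all polynomials $f,g$ of degree at most $d$, $d\ge2$,
with $\sigma_g>0$.
\end{theorem}

\begin{proof}
As above, we may assume that $\kappa_\mu=1$ and
$\mu(g\le-1)=\mu(g\ge1)=1/4$. Then $\sigma_g\le C(d)$, and
$H=\|\nabla^2g\|$ satisfies \eqref{Hp} with $\delta_g$. We must estimate
$\int(\varphi(f)-\varphi(g))\,d\mu$ for $\varphi\in C_0^\infty(\R)$ with
$|\varphi|\le1$. By a partition of unity and symmetry, it suffices to treat
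$\varphi$ supported in $(-1/2,\infty)$.

Apply Theorem \ref{t-needle} to $w=I_{\{g\le-1\}}-1/4$. Since
$\mu_\omega(g\le-1)=1/4$, there are no Dirac needles. Let $s_\omega^2$ be
the variance of $u$ with respect to $\mu_\omega$, and put
$$
r=f-g,\qquad\eta_\omega=\int|r|\,d\mu_\omega,\qquad
\eps_\omega=s_\omega^2\int H\,d\mu_\omega .
$$
Fix a needle with $\eta_\omega>0$. By Chebyshev's inequality, $g=-1$ at some
point within distance $3s_\omega$ of its barycenter. Introduce a coordinate
$t$ with origin at this point and unit length $s_\omega$, oriented so that
$$
g(t)=-1+bt+R(t),\qquad b\ge0,\quad R(0)=R'(0)=0 .
$$
By Theorem \ref{t-1d}, the density of the needle in this coordinate
satisfies $\rho(t)\le Ce^{-c|t|}$, and $\rho\ge c$ on an interval of length
$c$ inside $[-4,4]$. Hence the coefficients of $R$ and $r$ are bounded by
$C(d)\eps_\omega$ and $C(d)\eta_\omega$, respectively.

Let $T=c_1(d)(\eps_\omega+\eta_\omega)^{-1/d}$ with a small constant
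$c_1(d)$, and suppose that $T\ge1$. For $\theta\in[0,1]$, the polynomial
$R_\theta=R+\theta r$ then satisfies
$$
|R_\theta|\le\frac14,\quad|R_\theta'|\le\frac1{8T}\ \text{ on }[-T,T],
\qquad\int_{-T}^T|R_\theta''|\,dt\le\frac1{8T}.
$$
Put $G_\theta=g+\theta r$. On $[-T,T]$ we have $\varphi(G_\theta(t))=0$
unless $bt>1/4$. If $bT\le1/4$, this interval contributes nothing to the
integral. Otherwise only $J=[1/(4b),T]$ contributes, and there
$G_\theta'\ge b/2$ and $\int_J|G_\theta''|\,dt\le b/2$. We have
$$
\int_J(\varphi(f)-\varphi(g))\rho\,dt
=\int_0^1\int_J\bigl(\varphi(G_\theta)\bigr)'\,\frac{r\rho}{G_\theta'}\,dt\,d\theta .
$$
Integrate by parts and apply Lemma \ref{l-var} on each interval
$J\cap[l,l+1]$. The absolute value of this expression is at most
$$
\frac{C(d)\eta_\omega}b\sum_{l\ge0,\ l+1\ge1/(4b)}(1+l)^de^{-cl}
\le C(d)\eta_\omega\,\frac{e^{-c/b}}b\le C(d)\eta_\omega .
$$
The set $\{|t|>T\}$ has measure at most $Ce^{-cT}$. Thus
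$$
\Bigl|\int(\varphi(f)-\varphi(g))\,d\mu_\omega\Bigr|\le C(d)\eta_\omega+Ce^{-cT},
$$
and this is trivially true for $T<1$ as well.

The inequality $e^{-x}\le(q/x)^q$, used with $q=d$ and $q=dp$, gives
$$
e^{-cT}\le C(d)\eta_\omega+\bigl(C(d)p^d\eps_\omega\bigr)^p,\qquad p\ge1 .
$$
Now $\E\eta_\omega\le\|f-g\|_2$. By the Jensen and Cauchy--Schwarz
inequalities, Theorem \ref{t-conc}, and \eqref{Hp},
$$
(\E\eps_\omega^p)^{1/p}\le\|u^2\|_{2p}\|H\|_{2p}\le C(d)p^d\delta_g .
$$
Consequently,
$$
\Bigl|\int(\varphi(f)-\varphi(g))\,d\mu\Bigr|
\le C(d)\|f-g\|_2+C\bigl(C_2(d)p^{2d}\delta_g\bigr)^p .
$$
If $\delta_g=0$, the last term vanishes. Otherwise take
$p=(eC_2(d)\delta_g)^{-1/(2d)}$. If this number is less than $1$,
then \eqref{main2} is trivial.
\end{proof}

Some additive term in \eqref{main2} is necessary. For the Gaussian measure
on the line and $g(x)=x+\delta x^2$, the distance between the laws of $g$
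and $g+\eta$ has order $\sqrt\eta$ as $\eta\to0$, however small
$\delta>0$ is.

\section{Limit laws and the infinite-dimensional case}

We begin with a qualitative version of Theorem \ref{t-main} for mappings.
In this section $\mu_n$ is a log-concave measure on $\R^{N_n}$
with $\kappa_{\mu_n}\le1$.

\begin{theorem}\label{t-vec}
Let $F_n\in C^2(\R^{N_n};\R^k)$ and $H_n=\sum_{i=1}^k\|\nabla^2F_{n,i}\|$.
If $\int H_n\,d\mu_n\to0$ and $\mu_n\circ F_n^{-1}\to\nu$ weakly,
then $\nu$ is log-concave.
\end{theorem}

\begin{proof}
Let $A,B\subset\R^k$ be compact sets with $\nu(A),\nu(B)>\beta>0$.
Let $t\in(0,1)$, $K=tA+(1-t)B$, and $r>0$. Denote open
$r$-neighborhoods by $A^r,B^r$, and put $A_n=\{F_n\in A^r\}$,
$B_n=\{F_n\in B^r\}$. Take $\tau\le1/100$ so small that $24\tau L^2<r$,
where $L=2\ln(1/\tau)$. For large $n$ we have
$\mu_n(A_n),\mu_n(B_n)\ge\beta$, and \eqref{param} holds with $H=H_n$
and $\eps=4\tau$.

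Decompose $\mu_n$ using $w=I_{A_n}/\mu_n(A_n)-I_{B_n}/\mu_n(B_n)$. Then
$$
a_\omega:=\frac{\mu_\omega(A_n)}{\mu_n(A_n)}=\frac{\mu_\omega(B_n)}{\mu_n(B_n)}
\le\frac1\beta,\qquad\E a_\omega=1 .
$$
On any segment in a good core $J$, the mapping $F_n$ differs from its affine
interpolant by at most $|J|\int_JH_n\,dx\le24\tau L^2<r$. Hence $F_n$ maps
$t(A_n\cap J)+(1-t)(B_n\cap J)$ into $K^{2r}$. As $\mu_\omega$ is
log-concave,
$$
\mu_\omega(F_n\in K^{2r})\ge(a_\omega-2\tau/\beta)_+\,\mu_n(A_n)^t\mu_n(B_n)^{1-t}.
$$
Integrating over good $\omega$, we get
$$
\mu_n(F_n\in K^{2r})\ge(1-9\tau/\beta)\,\mu_n(A_n)^t\mu_n(B_n)^{1-t}.
$$
Letting $n\to\infty$, then $\tau\to0$, and then $r\to0$ gives
$\nu(K)\ge\nu(A)^t\nu(B)^{1-t}$.
\end{proof}

To pass to general polynomials, we express them through polynomials with
small Hessians. For a polynomial or a polynomial mapping $f$ define the
Sobolev norm
$$
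\|f\|_S^2=\sum_{j\ge0}\int|\nabla^jf|^2\,d\mu .
$$
The Leibniz rule and Theorem \ref{t-CW} give, for polynomials of degree
at most $d$,
\begin{equation}\label{alg}
\|fg\|_S\le C(d)\|f\|_S\|g\|_S .
\end{equation}
For a symmetric tensor $T$ of order $d$, let $P[T]$ be the Appell polynomial
defined by
$$
\nabla^dP[T]=T,\qquad\int\nabla^jP[T]\,d\mu=0\quad(0\le j<d).
$$
These conditions determine its coefficients successively, from the top
degree down. If $\kappa_\mu\le1$, iteration of the Poincar\'e inequality
gives
\begin{equation}\label{app}
\|P[T]\|_S\le\sqrt{d+1}\,|T| .
\end{equation}
For $1\le a\le d-1$, let $T^{(a)}$ be the matrix whose rows are labelled by
the first $a$ indices of $T$ and whose columns are labelled by the others.
The next lemma rests on a simple case of the matrix Poincar\'e inequality
(cf.\ \cite{HT}).

\begin{lemma}\label{l-flat}
Let $\kappa_\mu\le1$ and $2\le j\le d$. Then
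$$
\int\|\nabla^jP[T]\|^4\,d\mu\le18^d\,|T|^2\max_{1\le a<d}\|T^{(a)}\|^2 .
$$
\end{lemma}

\begin{proof}
For a matrix-valued polynomial $M$ put
$$
q(M)=\int|MM^*|^2\,d\mu=\int|M^*M|^2\,d\mu .
$$
Let $R$ and $K$ be the block row and the block column formed by the matrices
$\partial_iM$. Suppose that $\int M\,d\mu=0$. The Poincar\'e inequality for
the vectors $M^*\xi$ gives $0\le\int MM^*d\mu\le\int RR^*d\mu$, whence
$|\int MM^*d\mu|^2\le q(R)$. The Poincar\'e inequality for the entries of
$MM^*$ then gives
\begin{multline*}
q(M)\le q(R)+4\sum_i\int|M\partial_iM^*|^2\,d\mu\\
=q(R)+4\int\operatorname{tr}(M^*MK^*K)\,d\mu\le q(R)+\tfrac12q(M)+8q(K).
\end{multline*}
Thus $q(M)\le2q(R)+16q(K)$.

For $M=(\nabla^jP[T])^{(a)}$ with $1\le a<j<d$, the mean of $M$ is zero.
Up to the order of rows and columns, $R=(\nabla^{j+1}P[T])^{(a)}$ and
$K=(\nabla^{j+1}P[T])^{(a+1)}$. By downward induction on $j$,
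$$
q\bigl((\nabla^jP[T])^{(a)}\bigr)\le18^{d-j}\max_{1\le b<d}q(T^{(b)})
\le18^d|T|^2\max_{1\le b<d}\|T^{(b)}\|^2 .
$$
Finally, $\|\nabla^jP[T]\|^4\le\|M\|^4\le|MM^*|^2$ for
$M=(\nabla^jP[T])^{(1)}$.
\end{proof}

Fix the sequence $(\mu_n)$ and a free ultrafilter on $\mathbb N$. From now
on $\lim$ denotes the limit in $n$ along this ultrafilter.
Let $\mathcal A_d$ be the space of sequences $f=(f_n)$, where $f_n$ is a
polynomial on $\R^{N_n}$ of degree at most $d$ and the norms $\|f_n\|_S$,
taken with respect to $\mu_n$, are bounded. We equip it with the seminorm
$\lim\|f_n\|_S$. Call $f\in\mathcal A_d$ {\it flat} if
$$
\lim\int\|\nabla^jf_n\|\,d\mu_n=0\quad\text{for all }j\ge2 .
$$
Flat sequences form a linear space. By Theorem \ref{t-CW}, for polynomials
of bounded degree, boundedness or convergence to zero in $L^1$ implies the
same in every $L^p$, $p<\infty$. We use this without further mention.

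\begin{lemma}\label{l-dense}
Let $d\ge1$. Consider the products $u^1\cdots u^m$, where each
$u^i\in\mathcal A_{d_i}$ is flat, $d_i\ge1$, and $d_1+\ldots+d_m\le d$.
Their linear span is dense in $\mathcal A_d$.
\end{lemma}

\begin{proof}
Let $\mathcal B_d$ be the closure of this span. By \eqref{alg},
$\mathcal B_a\mathcal B_b\subset\mathcal B_{a+b}$. Every element of
$\mathcal A_1$ is flat, so $\mathcal B_1=\mathcal A_1$. Let $d\ge2$ and
assume that $\mathcal B_a=\mathcal A_a$ for $a<d$.

Let $\mathcal H$ be the space of bounded sequences $T=(T_n)$ of symmetric
tensors of order $d$ on $\R^{N_n}$, with the inner product
$\lim(T_n,T_n')$, modulo null sequences. It is a Hilbert space, being an
ultraproduct of Hilbert spaces. By \eqref{app},
$$
\mathcal H_0=\{T\in\mathcal H\colon(P[T_n])\in\mathcal B_d\}
$$
is a well-defined closed subspace. For $f\in\mathcal A_d$, the sequence
$f_n-P[\nabla^df_n]$ belongs to $\mathcal A_{d-1}\subset\mathcal B_d$.
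So it suffices to show that $\mathcal H_0=\mathcal H$.

Let $U_n,W_n$ be bounded sequences of symmetric tensors of orders $a$ and
$d-a$, where $1\le a<d$, and let $\Sym$ denote symmetrization. The sequence
$$
P[U_n]P[W_n]-\binom daP[\Sym(U_n\otimes W_n)]
$$
belongs to $\mathcal A_{d-1}$, and its first term belongs to
$\mathcal B_a\mathcal B_{d-a}$. Hence
$(\Sym(U_n\otimes W_n))\in\mathcal H_0$.

Now let $T$ be orthogonal to $\mathcal H_0$. Since $T_n$ is symmetric, for
each $a$ there are symmetric tensors $U_n,W_n$ with $|U_n|,|W_n|\le1$ and
$\|T_n^{(a)}\|=(T_n,\Sym(U_n\otimes W_n))$. Thus $\lim\|T_n^{(a)}\|=0$ for
all $a$. By Lemma \ref{l-flat}, the sequence $(P[T_n])$ is flat.
Therefore $T\in\mathcal H_0$, and so $T=0$.
\end{proof}

A Borel probability measure $\mu$ on $\R^\infty$ is log-concave if its
finite-dimensional marginals are, and we write $\kappa_\mu\le1$ if this
bound holds for all the marginals. As usual, a measurable polynomial of
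degree at most $d$ is an $L^2(\mu)$-limit of polynomials of degree at most
$d$ in finitely many coordinates.

\begin{theorem}\label{t-limit}
Let $d,k\in\mathbb N$. For a probability measure $\nu$ on $\R^k$ the
following conditions are equivalent.

{\rm(i)} $\nu$ is the weak limit of measures $\mu_n\circ f_n^{-1}$, where
$\mu_n$ is a log-concave measure on some $\R^{N_n}$ with
$\kappa_{\mu_n}\le1$, and $f_n\colon\R^{N_n}\to\R^k$ is a polynomial mapping
of degree at most $d$ with $\|f_n\|_S\le1$.

{\rm(ii)} $\nu=\mu\circ f^{-1}$, where $\mu$ is a log-concave measure on
$\R^\infty$ with $\kappa_\mu\le1$, and $f$ is the $L^2(\mu)$-limit of
polynomial mappings $g_m$ of degree at most $d$ in finitely many coordinates
with $\|g_m\|_S\le1$.

In particular, the set of laws in {\rm(ii)} is weakly compact.
\end{theorem}

\begin{proof}
Passing to marginals shows that (ii) implies (i). The set of laws in (i) is
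closed and tight, so it is compact.

Assume (i). By Lemma \ref{l-dense} there are flat sequences
$u^1,u^2,\ldots\in\mathcal A_d$ and $\R^k$-valued polynomials $h_m$ of
degree at most $d$, each in finitely many variables, such that
$$
\lim\|f_n-h_m(u_n^1,u_n^2,\ldots)\|_S\le1/m .
$$
Apply the Gram--Schmidt process to $u^1,u^2,\ldots$ with respect to the
nonnegative form $\Gamma(u,v)=\lim\int(\nabla u_n,\nabla v_n)\,d\mu_n$. The
remainders with nonzero $\Gamma$-norm give a $\Gamma$-orthonormal family of
flat sequences $v^1,v^2,\ldots$, possibly finite or empty. By the Poincar\'e
inequality, each remainder with zero $\Gamma$-norm is the sum of a constant
and a flat sequence $z$ with $\lim\|z_n\|_2=\lim\|\nabla z_n\|_2=0$. Hence
$$
h_m(u_n^1,u_n^2,\ldots)=\tilde h_m(v_n,z_n),
$$
where $\tilde h_m$ has degree at most $d$, $v_n=(v_n^1,\ldots,v_n^N)$ with
$N=N(m)$, and $z_n$ is a finite collection of sequences of the second kind.
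For $g_m(y)=\tilde h_m(y,0)$ we get
\begin{equation}\label{approx}
\lim\|f_n-g_m(v_n)\|_2\le1/m .
\end{equation}

For each $N$, the laws of $(v_n^1,\ldots,v_n^N)$ have bounded moments of
every order. So they converge along the ultrafilter, together with their
moments, to a measure $\lambda_N$. By Theorem \ref{t-vec}, applied to a
suitable subsequence, $\lambda_N$ is log-concave. These measures are
consistent and define a log-concave measure $\mu$ on $\R^\infty$. If the
family $(v^i)$ is finite, we set the remaining coordinates equal to zero.
By \eqref{approx}, $\|g_m-g_l\|_{L^2(\mu)}\le1/m+1/l$, so $g_m$ converges in
$L^2(\mu)$ to some $f$. Also by \eqref{approx}, the integrals of a bounded
$1$-Lipschitz function with respect to $\nu$ and $\mu\circ g_m^{-1}$ differ
by at most $1/m$. Thus $\nu=\mu\circ f^{-1}$.

It remains to verify the two bounds in (ii). Let $D_n$ be the Jacobian
matrix of $(v_n^1,\ldots,v_n^N)$. The entry $(\nabla v_n^i,\nabla v_n^l)$ of
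$D_nD_n^*$ has gradient $\nabla^2v_n^i\nabla v_n^l+\nabla^2v_n^l\nabla v_n^i$,
which tends to zero in $L^2$ by flatness. By the Poincar\'e inequality,
$D_nD_n^*$ tends to the identity matrix in $L^2$, and hence in every $L^p$.
Passing to the limit in the Poincar\'e inequality for
$\varphi(v_n^1,\ldots,v_n^N)$, $\varphi\in C_0^\infty(\R^N)$, we obtain
$\kappa_{\lambda_N}\le1$.

Fix $m$ and $j\ge0$, and put $S_n=\nabla^j[\tilde h_m(v_n,z_n)]$. Expand
$S_n(\nabla v_n^{i_1},\ldots,\nabla v_n^{i_j})$ by the chain rule. In each
term all factors are bounded in every $L^p$. A term containing a derivative
of order at least two of a flat sequence tends to zero, and so does a term
containing $z_n$ or $\nabla z_n$. Since $D_nD_n^*$ tends to the identity,
$$
\lim\bigl\|S_n(\nabla v_n^{i_1},\ldots,\nabla v_n^{i_j})
-(\partial_{i_1}\cdots\partial_{i_j}g_m)(v_n)\bigr\|_2=0 .
$$
On the other hand,
$$
\sum_{i_1,\ldots,i_j\le N}|S_n(\nabla v_n^{i_1},\ldots,\nabla v_n^{i_j})|^2
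\le\|D_nD_n^*\|^j|S_n|^2 .
$$
Therefore $\int|\nabla^jg_m|^2\,d\mu\le\lim\int|S_n|^2\,d\mu_n$. Summing
over $j$ gives $\|g_m\|_S\le1+1/m$. Replacing $g_m$ by $g_m/(1+1/m)$
completes the proof.
\end{proof}

The convergence in (i) holds in total variation if $k=1$ and $\nu$ is not a
Dirac measure \cite{Kos}, and for any $k$ if $\nu$ is absolutely
continuous \cite{KZ}.

For a product of isotropic log-concave measures on the line one has
$\|f\|_S\le C(d)\|f\|_2$. Indeed, by Theorem \ref{t-1d},
$\|\partial_if\|_2^2$ is at most $C(d)$ times the mean conditional variance
of $f$ in the $i$th variable. These conditional variances sum to at most
$d\sigma_f^2$ by the Hoeffding decomposition, and it remains to iterate.
By conditioning, the same bound holds for the convolution of such a product,
for instance $\gamma$, with an arbitrary log-concave measure. It fails for
the polynomial $|x|^2-n$ on the isotropic Euclidean ball (see \cite{KZ}).

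We conclude with a dimension-free method of moments. The law of a
polynomial need not be determined by its own moments, as the cube of a
normal variable shows. Nevertheless, it is almost determined by a bounded
number of moments of the underlying vector. For the Gaussian measure such a
result is due to Kane \cite{Kane}.

\begin{corollary}
For all $d\in\mathbb N$ and $\eps>0$ there is a number $K=K(d,\eps)$ with
the following property. Let $\mu$ be a log-concave measure on $\R^n$ with
$\kappa_\mu\le1$, and let $\mu'$ be any probability measure with the same
mixed moments up to order $K$. Then for every polynomial $f$ of degree at
most $d$ with $0<\eps\|f\|_S\le\sigma_f$ one has
$$
\sup_t|\mu(f\le t)-\mu'(f\le t)|\le\eps .
$$
If $\mu'$ is also log-concave, then
$\|\mu\circ f^{-1}-\mu'\circ f^{-1}\|_{\rm TV}\le\eps$.
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $\mu_n,\mu_n',f_n$ with $K=n$ and
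$\|f_n\|_S=1$. We may assume that $\mu_n\circ f_n^{-1}\to\nu$ weakly.
Since $\sigma_{f_n}\ge\eps$, Theorem \ref{t-CW} shows that $\nu$ has no atoms.

Take $v^i$, $g_m$, and $\lambda_N$ from the previous proof. A log-concave
measure has a finite exponential moment, so $\lambda_N$ is determined by its
moments. Hence the laws of $(v_n^1,\ldots,v_n^N)$ under $\mu_n'$ also
converge to $\lambda_N$ along the ultrafilter. Inequality \eqref{approx}
involves only moments of bounded order, so it holds for $\mu_n'$ as well.
It follows that $\mu_n'\circ f_n^{-1}\to\nu$ along a subsequence.
As $\nu$ has no atoms, both sequences of distribution functions converge
uniformly along this subsequence. If the measures $\mu_n'$ are log-concave,
both sequences of laws converge in total variation by \cite{Kos}.
In either case we have a contradiction.
\end{proof}

\end{document}
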